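\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,natbib,enumitem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Wout}{\bar W_{\mathrm{out}}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Promotion Policy Design beyond Myopic Sellers:\\ Optimal Surplus and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A platform that knows the value of being promoted commits to a signal and a promotion policy in order to maximize consumer surplus, while a seller learns that value from his sales. Gur, Macnamara, Morgenstern and Saban showed that, with two states and a myopic seller, the optimal long-run average surplus is the concavification of the best payoff from policies that keep sales uninformative. We remove the myopia assumption, allow any finite number of states, and determine the speed of convergence. Against a seller who maximizes total revenue, the optimal average surplus converges to the smallest concave function satisfying an explicit pair of inequalities. With two states this function is computed from a scalar differential equation. In the running example of Gur et al.\ it is strictly above their limit at every interior prior. Over $T$ periods, the average surplus is within $O(\sqrt{\log T/T})$ of its limit, always for a myopic seller and under a mild regularity condition for a forward-looking one. In both cases this order is attained by a fixed instance with two states.
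\end{abstract}

\section{Introduction}

A marketplace that lets sellers choose their prices can still influence those prices. It decides which offer is displayed first, and it decides what to tell sellers about the value of that position. \citet{GMMS} model the two instruments together. Their platform knows the fraction of consumers who look only at the promoted offer, and their seller does not. The difficulty is that sales are informative, so a promotion policy can give away what the platform chose not to announce.

Theorem 1 of \citet{GMMS} solves this problem when the fraction takes two values and the seller maximizes his current revenue. The optimal average consumer surplus then converges to $co(W^C)(\mu_0)$. Here $\mu_0$ is the prior, $co$ is concavification, and $W^C$ is the best surplus from a \emph{confounding} policy, under which the probability of a sale does not depend on the state.

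Two questions remain. The theorem gives no rate, so it does not say how much confounding loses over a given horizon. It also does not cover a seller who maximizes total revenue. For such a seller, \citet{GMMS} show that confounding is part of an equilibrium, and that it is asymptotically optimal when the players evaluate payoffs at the worst horizon. They note in their \S6.2 that other equilibria may generate more surplus, and the best equilibrium payoff is left undetermined. This paper answers both questions, for any number $K$ of states.

\subsection{Main Contributions}

\textbf{Confounding over a Finite Horizon.} Against a myopic seller, the optimal total surplus exceeds $T\,co(W^C)(\mu_0)$ by at most $C\sqrt{KT\log T}$, uniformly in the prior (Theorem~\ref{thm:myopic}). No assumption is added to those of \citet{GMMS}.

\textbf{Forward-Looking Sellers.} The platform's best equilibrium payoff per period converges to a limit $W^F(\mu_0)$, and the platform can approach this limit against every best response (Theorem~\ref{thm:forward}). We characterize $W^F$ as the smallest concave function satisfying two inequalities (Theorem~\ref{thm:char}), and reduce the case of two states to an ordinary differential equation (Theorem~\ref{thm:ode}). The earlier formula does not survive: in the running example of \citet{GMMS}, $W^F>co(W^C)$ at every interior prior (Proposition~\ref{prop:gap}).

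\textbf{Sharp Rates.} In regular instances, which include that example, the error for a forward-looking seller is also at most $C\sqrt{KT\log T}$. For each kind of seller we give an instance with two states in which the error has order exactly $\sqrt{T\log T}$ (Theorem~\ref{thm:sharp}).

\subsection{Related Literature}

The model, confounding policies, and policies that promote a single target price are due to \citet{GMMS}. They build on the confounding beliefs of \citet{HKZ} and on concavification \citep{AM,KG}. \citet{YHD} study recommendations and featured placement in a one-period model without learning from sales.

In zero-sum repeated games with one informed player, finitely many states and observed actions, the total error is $O(\sqrt T)$ \citep{AM}, and this order is attained \citep{Zamir}. \citet{Neyman} gives an entropy bound, and \citet{Mertens} treats imperfect monitoring. Our Lemma~\ref{lem:leak} is a variant of these information estimates. The extra logarithm in our rate arises because a state of very small probability restricts the confounding policies as much as a likely one.

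Deferring rewards is a standard device in self-enforcing contracts \citep{Ray}, and \citet{ES} use delayed disclosure to keep an agent working. The closest work on this side is \citet{ZMRT}. There, a principal with two states and information as her only instrument rewards an agent by occasionally revealing one state. Their verification theorem uses concavity to reduce optimality to histories at which the agent has no rent. We borrow both ideas in the proof of Theorem~\ref{thm:char}. In our setting the platform also controls payoffs, has no message channel after the initial signal, and leaks information through the actions that reward the seller.

\section{Model}\label{sec:model}

We use the model of \citet{GMMS}, with $K\ge2$ states in place of two.

\textbf{The Dynamic Game.} The fraction of impatient consumers is $\phi_\theta$, where $0<\phi_1<\dots<\phi_K<1$ and the state $\theta$ has common prior $\mu_0$. Before observing $\theta$, the platform commits to a signaling mechanism and a promotion policy. The mechanism sends the seller one signal, whose law depends on $\theta$. In each period $t=1,\dots,T$, the seller posts a price $p_t\in\mathcal P$. He is promoted with a probability that may depend on $p_t$, the state, the signal, and past prices and sales. A new consumer then arrives and is impatient with probability $\phi_\theta$. The seller observes only whether he made a sale. His belief at the start of period $t$ is $\mu_t$.

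\textbf{Demand and Surplus.} A patient consumer buys from the seller with probability $\rho_c(p)$ and has expected surplus $\bar W_c(p)$. For an impatient consumer, these quantities are $\rho_0(p)$ and $\bar W_0(p)$ if the seller is promoted, and $0$ and $\Wout$ otherwise. The platform maximizes expected total consumer surplus.

\begin{assumption}\label{ass}
$\mathcal P$ is a compact interval containing $0$, with right endpoint $\bar p>0$. The functions $\rho_c,\rho_0,\bar W_c,\bar W_0$ are nonincreasing and Lipschitz, $\rho_c\le\rho_0$, and $p\rho_c(p)$ and $p\rho_0(p)$ are strictly concave.
\end{assumption}

Let $p^*$ maximize $p\rho_c(p)$, and let $R=p^*\rho_c(p^*)>0$. In state $k$, a seller who posts $p^*$ earns at least $(1-\phi_k)R$, and a seller who is not promoted earns at most this amount.

\textbf{Actions and Rents.} An \emph{action} $x=(p,\alpha_1,\dots,\alpha_K)$ is a price together with a promotion probability for each state. In state $k$, its sale probability, consumer surplus and seller's \emph{rent} are
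\begin{align*}
q_k(x)&=\phi_k\alpha_k\rho_0(p)+(1-\phi_k)\rho_c(p),\\
w_k(x)&=\phi_k\alpha_k\bar W_0(p)+\phi_k(1-\alpha_k)\Wout+(1-\phi_k)\bar W_c(p),\\
u_k(x)&=p\,q_k(x)-(1-\phi_k)R.
\end{align*}
We write $q(\mu,x)$, $w(\mu,x)$ and $u(\mu,x)$ for their averages under a belief $\mu$, and $x_t$ for the action realized in period $t$. An action is \emph{confounding on} a set $S$ if $q_k(x)$ is the same for all $k\in S$. Let $X(\mu)$ be the set of actions that are confounding on $\supp\mu$, and define
\[
W^C(\mu)=\max\{w(\mu,x):\ x\in X(\mu),\ u(\mu,x)\ge0\}.
\]
For $K=2$ this is the function in \S4.3 of \citet{GMMS}. The belief concentrated on state $k$ is $e_k$. When $K=2$ we also call the states $L$ and $H$ and identify a belief with the probability of $H$.

\textbf{Seller Behavior.} A \emph{myopic} seller maximizes his current expected revenue and breaks ties in favor of current consumer surplus. Let $M_T(\mu_0)$ be the supremum of the platform's payoff against him. A \emph{forward-looking} seller plays a best response: after every signal, he maximizes expected total revenue. Let $F_T(\mu_0)$ be the supremum of the platform's payoff over all its strategies and all best responses to them.

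\begin{example}[Uniform Willingness to Pay]\label{ex}
In the running example of \citet{GMMS}, $K=2$, $\mathcal P=[0,a]$, $\rho_0(p)=a-p$, $\bar W_0(p)=(a-p)^2/2$, $\Wout=b^2/2$, and $\bar W_c'=-\rho_c$, where
\[
\rho_c(p)=\begin{cases}a-p-b^2/2,& p\le a-b,\\ (1-b)(a-p)+(a-p)^2/2,& p>a-b.\end{cases}
\]
We take $0<b\le1/2$, which ensures Assumption~\ref{ass}, and impose their condition $2b(1-b/4)<a\le1$, which gives $p^*<a-b$.
\end{example}

\subsection{Discussion of Model Assumptions}

\textbf{Equilibrium.} $F_T$ is also the supremum of the platform's payoff over the Bayesian Nash equilibria defined by \citet{GMMS}. In any such equilibrium the seller best responds, so the payoff is at most $F_T$. For the converse, let $W^0$ be the best payoff against a seller who always posts $p^*$. Promoting only at $p^*$ makes this behavior a best response, so $F_T\ge W^0$. A strategy and a best response that together yield at least $W^0$ form an equilibrium if the seller answers every other announcement by posting $p^*$.

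\textbf{Regularity.} An instance is \emph{regular} if $\rho_0(\bar p)>0$, or if $\bar W_0(\bar p)<\Wout\le\bar W_0(p^*)$. Example~\ref{ex} is regular. We use regularity only for the upper error bound in Theorem~\ref{thm:forward}.

\textbf{Constants.} The letter $C$ denotes positive constants that depend only on the demand and surplus functions and on $\phi_1$ and $\phi_K$. They do not depend on $K$, $T$ or the prior.

\section{Preliminary Analysis}

The sale probabilities available in state $k$ at price $p$ form the interval
\[
I_k(p)=\big[(1-\phi_k)\rho_c(p),\ (1-\phi_k)\rho_c(p)+\phi_k\rho_0(p)\big].
\]
Since $\rho_c\le\rho_0$, these intervals are nested: $I_1(p)\subseteq\dots\subseteq I_K(p)$. Let $x^-$ and $x^+$ be the actions with price $p^*$ whose sale probability, in every state, is the lower and the upper endpoint of $I_1(p^*)$, respectively. Both are confounding, and
\[
u_k(x^-)\ge0,\qquad u_k(x^+)\ge u_0:=\phi_1R\qquad\text{for all }k.
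\]

Our first lemma says that every policy is, on average, nearly confounding on the states that the seller has not almost ruled out. All proofs are in Appendix~\ref{app}.

\begin{lemma}[Leakage]\label{lem:leak}
Let $T\ge K$, and put
\[
S_t=\{k:\mu_t(k)\ge1/T\},\qquad d_t=\max_{k\in S_t}|q_k(x_t)-q(\mu_t,x_t)|.
\]
For any strategies and any initial belief, $\E\sum_{t\le T}d_t\le\sqrt{2KT\log(1+T)}$.
\end{lemma}

Call a price \emph{viable} if $p\rho_0(p)\ge(1-\phi_K)R$. Every action with $u(\mu,x)\ge0$ has a viable price. The viable prices form an interval that contains $p^*$ and on which $p$ and $\rho_0(p)$ are bounded away from zero.

\begin{lemma}[Nearby Confounding Actions]\label{lem:near}
Let $S$ be a nonempty set of states and $x$ an action with price $p$. The inequalities below hold for all $k\in S$.
\begin{enumerate}[label=(\roman*)]
\item If the numbers $q_k(x)$, $k\in S$, differ by at most $d$, then some $x'$ that is confounding on $S$ satisfies $u_k(x')\ge u_k(x)-\omega(d)$ and $w_k(x')\ge w_k(x)-\omega(d)$. Here $\omega$ depends only on the instance, is bounded and nondecreasing, and tends to $0$ as $d\to0$. In a regular instance, $\omega(d)\le Cd$.
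\item If $p$ is viable, then (i) holds with $Cd$ in place of $\omega(d)$ and with $x'$ having price $p$.
\item If $p$ is viable, $x$ is confounding on $S$, and $\gamma\in[0,1]$, then some $x'$ that is confounding on $S$ satisfies $u_k(x')\ge(1-\gamma)u_k(x)+\gamma u_0$ and $w_k(x')\ge w_k(x)-C\gamma$.
\end{enumerate}
\end{lemma}

\section{Confounding Promotions over a Finite Horizon}

\begin{theorem}[Myopic Seller]\label{thm:myopic}
For all $T\ge2$ and all priors $\mu_0$,
\[
0\le M_T(\mu_0)-T\,co(W^C)(\mu_0)\le C\sqrt{KT\log T}.
\]
\end{theorem}

Taking $K=2$ and $T\to\infty$ recovers the limit in Theorem 1 of \citet{GMMS}. The key step is to discard, in each period, the states of probability below $1/T$. By Lemma~\ref{lem:near}, the surplus in that period then exceeds $co(W^C)(\mu_t)$ by at most $C(d_t+K/T)$, and Lemma~\ref{lem:leak} bounds the sum of these errors.

\section{Forward-Looking Sellers}

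A forward-looking seller accepts a loss today if he expects to be repaid. He can always quit and post $p^*$ for the remaining periods, so the platform must keep his expected \emph{remaining} rent nonnegative. The timing of disclosure now matters, because the platform can promise repayment in a state that it has not yet revealed.

\subsection{Long-Run Average Optimal Consumer Surplus}

We rescale the horizon to $[0,1]$ and, for the moment, let the platform make announcements at any time.

\begin{definition}[Disclosure Schedules]
A \emph{schedule} at $\mu$ is a finite rooted tree with the following data.
\begin{itemize}
\item Each node $n$ has a belief $\mu_n$, and the root has belief $\mu$. If $n$ has children $c$, they carry probabilities $\beta_c>0$ that sum to one and satisfy $\sum_c\beta_c\mu_c=\mu_n$.
\item Each node has an action $x_n\in X(\mu_n)$ and a duration $\ell_n\ge0$. The root has duration $0$, and durations sum to one along every path from the root to a leaf.
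\end{itemize}
The remaining rent and surplus at $n$ are
\[
U_n=\ell_nu(\mu_n,x_n)+\textstyle\sum_c\beta_cU_c,\qquad W_n=\ell_nw(\mu_n,x_n)+\sum_c\beta_cW_c .
\]
The schedule is \emph{obedient} if $U_n\ge0$ at every node. Its \emph{outcome} is $(\mu,U_{\rm root},W_{\rm root})$, and its \emph{value} is $W_{\rm root}$. Let $W^F(\mu)$ be the supremum of the values of obedient schedules at $\mu$.
\end{definition}

Any such tree is generated by announcements: in state $k$, move from $n$ to $c$ with probability $\beta_c\mu_c(k)/\mu_n(k)$. Joining schedules at the root shows that the set $\mathcal O$ of outcomes of obedient schedules is convex. Hence $W^F$ is concave and $W^F\ge co(W^C)$.

\begin{theorem}[Forward-Looking Seller]\label{thm:forward}
For every prior $\mu_0$,
\[
\lim_{T\to\infty}\frac1TF_T(\mu_0)=W^F(\mu_0).
\]
For every $T\ge2$, some platform strategy admits a best response and yields at least $TW^F(\mu_0)-C\sqrt{KT\log T}$ against every best response. In a regular instance,
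\[
|F_T(\mu_0)-TW^F(\mu_0)|\le C\sqrt{KT\log T}.
\]
\end{theorem}

For the upper bound, we turn any play of the game into a nearly obedient schedule and then repair it. For the lower bound, the platform transmits its announcements through sales, by switching between $x^-$ and $x^+$.

\subsection{Characterization of the Limit}\label{sec:char}

Let $\mathcal K_k$ be the convex hull of the pairs $(u_k(x),w_k(x))$ over all actions. For $\lambda\ge0$, define
\[
G(\mu,\lambda)=\max_{x\in X(\mu)}\{w(\mu,x)+\lambda u(\mu,x)\},\qquad
G_k^+(\lambda)=\max\{W+\lambda U:(U,W)\in\mathcal K_k,\ U\ge0\}.
\]
Both quantities value a unit of rent at $\lambda$. The first is the payoff from confounding, with no constraint on the rent. The second is the payoff from revealing state $k$, after which the rent must be nonnegative. Let $\Delta_\mu$ be the set of beliefs whose support lies in $\supp\mu$.

\begin{definition}[Stable Functions]
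A concave function $V$ of the belief is \emph{stable} if for every $\mu$ there are $v\in\mathbb R^K$ and $\lambda\ge0$ such that
\begin{enumerate}[label=(\alph*)]
\item $v\cdot\nu\ge V(\nu)$ for all $\nu\in\Delta_\mu$, with equality at $\nu=\mu$;
\item $G(\mu,\lambda)\le V(\mu)$;
\item $G_k^+(\lambda)\le v_k$ for all $k\in\supp\mu$.
\end{enumerate}
We call $(v,\lambda)$ a \emph{certificate} at $\mu$.
\end{definition}

\begin{theorem}[Characterization]\label{thm:char}
$W^F$ is the smallest stable function.
\end{theorem}

Conditions (a) and (b) already force $V\ge co(W^C)$. Condition (c) accounts for a new option. The platform can confound the seller at a loss and repay him by occasionally revealing a state and granting him a rent there.

\subsection{Computing the Limit with Two States}

Let $G_k(\lambda)=G(e_k,\lambda)$, a convex function that tends to infinity with $\lambda$. Let $m_k$ be its minimum over $\lambda\ge0$ and $\mathcal M_k$ its interval of minimizers.

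Suppose that $K=2$ and that the two intervals are disjoint. Let $i$ be the state with the smaller minimizers, in which rent is cheaper to provide, and let $j$ be the other state. Put $\bar\lambda=\min\mathcal M_j$ and $\bar r=G_i(\bar\lambda)$. Let $\Lambda:[m_i,\bar r]\to[\max\mathcal M_i,\bar\lambda]$ be the inverse of $G_i$. For $x$ in the set $X$ of actions that are confounding on both states, write
\[
A_x(r)=w_j(x)+\Lambda(r)u_j(x),\qquad D_x(r)=r-w_i(x)-\Lambda(r)u_i(x)\ge0 .
\]
For $\epsilon>0$, let $\psi_\epsilon$ solve
\begin{equation}\label{eq:ode}
-\psi_\epsilon'(r)=\max_{x\in X}\frac{[A_x(r)-\psi_\epsilon(r)]^+}{D_x(r)+\epsilon}\quad\text{on }[m_i,\bar r],\qquad \psi_\epsilon(\bar r)=m_j .
\end{equation}
The right side is continuous in $r$ and Lipschitz in $\psi_\epsilon$, so there is a unique $C^1$ solution.

\begin{theorem}[Two States]\label{thm:ode}
Let $K=2$. If $\mathcal M_1\cap\mathcal M_2\neq\emptyset$, then $W^F(\mu)=\mu(1)m_1+\mu(2)m_2$. Otherwise $V_\epsilon\le W^F\le V_\epsilon+\epsilon$ for every $\epsilon>0$, where
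\[
V_\epsilon(\mu)=\min_{m_i\le r\le\bar r}\{\mu(i)\,r+\mu(j)\,\psi_\epsilon(r)\}.
\]
If $D_x(r)>0$ for all $x\in X$ and $r\in[m_i,\bar r]$, one may take $\epsilon=0$, so that $W^F=V_0$.
\end{theorem}

\subsection{The Value of Deferring Rewards}

\begin{proposition}[Static Confounding Is Suboptimal]\label{prop:gap}
Let $K=2$.
\begin{enumerate}[label=(\roman*)]
\item Let $\mu\in(0,1)$. Suppose that $W^C(\mu)$ is attained at an interior price $p$ at which the demand and surplus functions are differentiable, $\rho_0(p)>\rho_c(p)$, and $\bar W_0(p)>\Wout$. Then $W^F(\mu)>W^C(\mu)$.
\item In Example~\ref{ex}, $W^F(\mu_0)>co(W^C)(\mu_0)$ for every $\mu_0\in(0,1)$.
\end{enumerate}
\end{proposition}

At such a price, confounding withholds promotions in the high state that would benefit both the seller and consumers. The platform can promise these promotions for later in exchange for a lower price now. In Example~\ref{ex}, the best equilibrium therefore beats the confounding equilibrium by an amount linear in $T$.

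\section{Sharpness of the Rates}

\begin{theorem}[The Logarithm Is Necessary]\label{thm:sharp}
There are two regular instances, each with $K=2$, $\mu_0=1/2$ and strictly decreasing $\rho_c,\rho_0,\bar W_c,\bar W_0$, such that for all large $T$,
\begin{align*}
M_T(\mu_0)-T\,co(W^C)(\mu_0)&\ge\tfrac15\sqrt{T\log T}&&\text{in the first,}\\
F_T(\mu_0)-T\,W^F(\mu_0)&\ge\tfrac1{100}\sqrt{T\log T}&&\text{in the second.}
\end{align*}
\end{theorem}

In both instances the platform lets the two sale probabilities differ by about $\eta$, and gains about $\eta$ per period until the probability of the low state falls to order $\eta$. This takes about $\eta^{-2}\log(1/\eta)$ periods. The gain therefore lasts for the whole horizon when $\eta$ is a small multiple of $\sqrt{\log T/T}$.

\section{Concluding Remarks}

\textbf{Summary.} The optimal long-run surplus is $co(W^C)$ against a myopic seller and $W^F$ against a forward-looking one. For myopic sellers, and for forward-looking sellers in regular instances, the worst-case rate of convergence is $\sqrt{\log T/T}$.

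\textbf{Design Implication.} Confounding remains sufficient between announcements, but a single initial announcement may not be. Our policies use the horizon to schedule repayment, which is why they do not conflict with the horizon-maximin optimality established by \citet{GMMS}.

\textbf{Future Research Directions.} We have not determined the optimal dependence on $K$, or the rate for forward-looking sellers in instances that are not regular. A continuum of states and sellers who discount are also outside our analysis.

\appendix
\section{Proofs}\label{app}

We write $\mathrm{kl}(a\|b)$ for the relative entropy of Bernoulli laws and use the standard bounds
\[
2(a-b)^2\le\mathrm{kl}(a\|b)\le\frac{(a-b)^2}{b(1-b)}.
\]
Per-period payoffs are bounded, so error bounds of order $\sqrt{KT\log T}$ are trivial when $T\le CK\log T$. We may therefore assume that $T/(K\log T)$ exceeds any given constant.

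\subsection{Proof of Lemma~\ref{lem:leak}}

Condition on the history and on $p_t$, which carries no further information about the state. Put $\bar q=q(\mu_t,x_t)$. If $\bar q\in\{0,1\}$, the belief does not move and $d_t=0$. Otherwise fix $k$, and let
\[
\kappa=\frac{\mu_t(k)}{\mu_t(k)+1/T},\qquad \tilde q=\kappa q_k(x_t)+(1-\kappa)\bar q.
\]
By Bayes' rule, $\mu_t(k)+1/T$ is multiplied by $\tilde q/\bar q$ after a sale and by $(1-\tilde q)/(1-\bar q)$ otherwise. Its logarithm therefore falls in expectation by
\[
\mathrm{kl}(\bar q\|\tilde q)\ge2\kappa^2(q_k(x_t)-\bar q)^2\ge\tfrac12(q_k(x_t)-\bar q)^2\,\ind\{k\in S_t\}.
\]
This logarithm stays in an interval of length $\log(1+T)$. Summing over $t$ and $k$ gives $\E\sum_td_t^2\le2K\log(1+T)$, and the Cauchy--Schwarz inequality completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:near}}

Let $j=\min S$. If $\rho_0(p)>0$, keep the price and give every state in $S$ the sale probability $q_j(x)$. This is feasible because the intervals $I_k(p)$ are nested, and it changes each $\alpha_k$ by at most $d/(\phi_1\rho_0(p))$. This proves (ii). It also proves (i), with $\omega(d)\le Cd$, when $\rho_0(\bar p)>0$.

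Suppose that $\rho_0(\bar p)=0$ and the instance is regular. Choose $p_1\in(p^*,\bar p)$ such that $\bar W_0(p)\le\Wout$ and $p\rho_0(p)\le(1-\phi_K)R$ for all $p\ge p_1$. At those prices $x'=x^+$ works, because
\[
u_k(x)\le0\le u_k(x^+),\qquad w_k(x)\le\phi_k\Wout+(1-\phi_k)\bar W_c(p^*)\le w_k(x^+).
\]
At lower prices $\rho_0(p)\ge\rho_0(p_1)>0$, and the first construction applies.

In a general instance, (i) follows from compactness. There are finitely many sets $S$, and any limit of actions whose sale probabilities on $S$ differ by $d\to0$ is confounding on $S$.

For (iii), let $q$ be the common sale probability. Put $p'=(1-\gamma)p+\gamma p^*$ and $r=(1-\gamma)pq+\gamma R$. The function $s\mapsto s\max I_j(s)$ is concave, is at least $pq$ at $p$, and is at least $R$ at $p^*$. Hence $r/p'\le\max I_j(p')$, and
\[
q'=\max\{r/p',\ \min I_j(p')\}\in I_j(p').
\]
Let $x'$ have price $p'$ and sale probability $q'$ on $S$. Then
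\[
u_k(x')\ge r-(1-\phi_k)R=(1-\gamma)u_k(x)+\gamma\phi_kR.
\]
Also $r/p'-q=\gamma(R-p^*q)/p'$ and $\min I_j(p')\le q+C\gamma$, so $|q'-q|\le C\gamma$. On viable prices, $\alpha_k$ is a Lipschitz function of the price and the sale probability. This gives the bound on $w_k$.\qed

\subsection{Proof of Theorem~\ref{thm:myopic}}

\textbf{Lower bound.} Use the signal to split $\mu_0$ into finitely many posteriors. At each posterior take an optimal action for $W^C$, and apply Lemma~\ref{lem:near}(iii) with a small $\gamma>0$ to make its rent strictly positive. Promote according to the resulting action at its price, and never at other prices. That price is the unique myopic choice, and the belief never moves. Optimizing the split and letting $\gamma\to0$ gives $M_T\ge T\,co(W^C)(\mu_0)$.

\textbf{Upper bound.} A myopic seller does at least as well as by posting $p^*$. Hence $u(\mu_t,x_t)\ge0$, and $p_t$ is viable. Let $\nu_t$ be $\mu_t$ conditioned on $S_t$, and put $\epsilon_t=d_t+K/T$. The states outside $S_t$ have total probability at most $K/T$. Lemma~\ref{lem:near}(ii) therefore gives $x'\in X(\nu_t)$, with price $p_t$, such that
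\[
u(\nu_t,x')\ge-C\epsilon_t,\qquad w(\nu_t,x')\ge w(\mu_t,x_t)-C\epsilon_t .
\]
Lemma~\ref{lem:near}(iii), with $\gamma=C\epsilon_t/(u_0+C\epsilon_t)$, restores a nonnegative rent. So $W^C(\nu_t)\ge w(\mu_t,x_t)-C\epsilon_t$. Splitting $\mu_t$ according to whether the state lies in $S_t$ gives $co(W^C)(\mu_t)\ge W^C(\nu_t)-CK/T$. Therefore
\[
w(\mu_t,x_t)\le co(W^C)(\mu_t)+C(d_t+K/T).
\]
Take expectations, apply Jensen's inequality to the martingale $\mu_t$, and sum over $t$ using Lemma~\ref{lem:leak}.\qed

\subsection{Proof of Theorem~\ref{thm:forward}}

\subsubsection{Auxiliary Results}

Consider a rule that follows a schedule and may stop on reaching a node. The \emph{defect} of the schedule is the largest expected value of $-U_n$ at the stopping node, over all such rules. Never stopping counts as $0$.

\begin{lemma}[Repair]\label{lem:repair}
If a schedule at $\mu$ has value $W$ and defect $D$, then $W^F(\mu)\ge W-CD$.
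\end{lemma}

\begin{proof}
Define $D_n=\max\{-U_n,\sum_c\beta_cD_c\}$, with an empty sum equal to $0$. Then $D=D_{\rm root}$. Put $r_n=D_n-\sum_c\beta_cD_c$ and $\bar u_n=u(\mu_n,x_n)$. Since $D_c\ge-U_c$, we have $0\le r_n\le\ell_n\max\{-\bar u_n,0\}$.

Whenever $r_n>0$, insert between $n$ and its children a node with belief $\mu_n$ and action $x^+$. Transfer from $n$ to this node the duration
\[
\frac{r_n}{u(\mu_n,x^+)-\bar u_n}\le\min\{\ell_n,\ r_n/u_0\}.
\]
This adds $r_n$ to the rent. By backward induction, the remaining rent at $n$ becomes $U_n+D_n\ge0$. It is then nonnegative at the inserted nodes too. The expected sum of the $r_n$ along a path is $D$, so the expected duration transferred is at most $D/u_0$.
\end{proof}

A \emph{message plan} has a horizon $T'$ and $N$ fixed dates. Just before each of these dates it announces a message in $\{1,\dots,K+2\}$, whose law depends on the state and on past messages and sales. It specifies each action $x_t$ as a function of past messages and sales. We evaluate a plan as if the seller always posted the price of $x_t$.

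\begin{lemma}[Implementation]\label{lem:impl}
Suppose that a message plan has expected total surplus $W$. Suppose also that at the start of every period, given the messages and sales so far, the expected remaining rent is at least $-D$, where $D\ge0$. There is a constant $C_1$ such that, if
\[
T\ge T'+C_1(NK\log T+D+1),
\]
then some strategy in the original game admits a best response and yields at least $W-C(T-T')$ against every best response.
\end{lemma}

\begin{proof}
\textbf{Step 1 (The strategy).} Extend the plan arbitrarily to histories of probability zero. The sale probabilities of $x^+$ and $x^-$ differ by $\delta=\phi_1\rho_0(p^*)$. Replace each announcement by $K+2$ slots of $\lceil6\delta^{-2}\log T\rceil$ periods. The platform draws the message privately, and uses $x^+$ in the corresponding slot and $x^-$ in the others. The message is \emph{read} as the first slot with the most sales, and the plan continues as if that message had been announced. The $B$ periods left at the end use $x^+$. A suitable $C_1$ ensures that $Bu_0\ge D+u_0$.

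The target price is always a function of the public history. From the first period in which the seller departs from it, he is never promoted. The private draws are removed by replacing each promotion probability with its conditional expectation given the state and the public history. This changes neither the joint law of state, prices and sales nor the expected payoffs, whatever the seller does.

\textbf{Step 2 (Best responses).} From his first departure on, the seller earns at most $(1-\phi_\theta)R$ per period, and he can always secure this amount by posting $p^*$. His problem is thus a finite optimal stopping problem, and a best response exists. Fix a best response and let $\tau$ be its first departure, viewed as a randomized stopping time of the play in which he always obeys. Comparison with always obeying gives
\begin{equation}\label{eq:br}
\E\sum_{t\ge\tau}u_\theta(x_t)\le0 .
\end{equation}

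Couple this obedient play with an ideal play in which every message is read correctly. By Hoeffding's inequality, the sales frequency in a slot deviates from its mean by $\delta/2$ or more with probability at most $T^{-3}$ in each direction. Only one direction can cause a misreading, so the two plays coincide with probability at least $1-T^{-2}$.

In the ideal play, sales in the slots depend only on the message, and rents in the slots are nonnegative in every state. Suppose that the seller is even told each message when its slots begin. His expected remaining rent is then at least $-D+Bu_0\ge u_0$ in every period $t\le T-B$, and it is nonnegative afterwards. With \eqref{eq:br}, this gives $u_0\Prob(\tau\le T-B)\le CT\cdot T^{-2}$.

Misreadings and departures before the last $B$ periods therefore cost the platform at most $C$. The added periods cost at most $C(T-T')$.
\end{proof}

\subsubsection{Upper Bound}

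Fix a platform strategy and a best response. Condition on the signal and on the seller's private randomization. Almost surely this leaves a pure best response with initial belief $\mu_1$, so that $x_t$ is a function of past sales. The seller could switch to $p^*$ at any stopping time $\tau$ of the sales. Hence
\begin{equation}\label{eq:quit}
\E\sum_{t\ge\tau}u_\theta(x_t)\ge0 .
\end{equation}

Let $x_t'$ be the action given by Lemma~\ref{lem:near}(i) for $x_t$, $S=S_t$ and $d=2d_t$. Let $\zeta$ be the first $t$ with $\theta\notin S_t$. At the first time that a state $k$ lies outside $S_t$, its posterior probability is below $1/T$. So $\Prob(\theta=k,\ \zeta\le T)\le1/T$, and $\Prob(\zeta\le T)\le K/T$.

We build a schedule at $\mu_1$ by simulating the play. At time $(t-1)/T$, provided that $\zeta\ge t$, announce the sale outcome of period $t-1$ (if $t>1$) and whether $\zeta=t$. If $\zeta=t$, use $x^+$ until the end. Otherwise use $x_t'$ for a duration $1/T$. In the second case the posterior is supported in $S_t$, so $x_t'$ is confounding. Put
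\[
\mathcal E=\E\sum_t\omega(2d_t)+CK .
\]
On the event $\{\zeta>T\}$, the schedule loses at most $\omega(2d_t)$ of surplus and of rent relative to period $t$ of the play. Its value is therefore at least $(\E\sum_tw_\theta(x_t)-\mathcal E)/T$. On the same event, any stopping rule for the schedule agrees with a stopping time of the sales. By \eqref{eq:quit}, its defect is at most $\mathcal E/T$. Lemma~\ref{lem:repair} now gives
\[
\E\sum_tw_\theta(x_t)\le TW^F(\mu_1)+C\mathcal E .
\]

We remove the conditioning using the concavity of $W^F$. In a regular instance, Lemma~\ref{lem:leak} gives $\mathcal E\le C\sqrt{KT\log T}$. In general, for every $\eta>0$,
\[
\E\sum_t\omega(2d_t)\le T\omega(2\eta)+\frac{\sup\omega}{\eta}\,\E\sum_td_t ,
\]
so $\mathcal E=o(T)$, uniformly in the strategies.

\subsubsection{Lower Bound}

Take an obedient schedule at $\mu_0$ with value at least $W^F(\mu_0)-1/T$, and let $N=\lceil\sqrt{T/(K\log T)}\rceil$.

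\textbf{Step 1 (Equal blocks).} Let $n_i$ be the node in force just before time $i/N$. At the start of block $i$, announce the path up to $n_i$. Announce also one of the actions used on this path between times $(i-1)/N$ and $i/N$, drawn with probability proportional to its duration in that interval. Use this action throughout the block.

The posterior is $\mu_{n_i}$. Supports shrink along a path, so the action is confounding at this posterior. Beliefs form a martingale and payoffs are linear in the belief. Hence the expected surplus and rent of each block, given the announcements of earlier blocks, equal those of the schedule. In particular, given the announcement of block $i$, the expected rent of the later blocks lies between $U_{n_i}$ and $\sum_c\beta_cU_c$, where $c$ runs over the children of $n_i$. It is therefore nonnegative.

\textbf{Step 2 (Few messages).} Attach to each announcement its posterior, together with the expected rent and surplus from its block onward. These vectors lie in an affine space of dimension $K+1$. By Carath\'eodory's theorem, we can replace each conditional distribution of announcements by one supported on at most $K+2$ of them, with the same mean vector. This preserves the value and the nonnegativity obtained in Step 1.

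\textbf{Step 3 (Implementation).} Let each block last $M$ periods. Sales within a block are uninformative, so we obtain a message plan with $T'=NM$, $D=CM$ and $W\ge T'W^F(\mu_0)-1$. Choose the largest $M$ that satisfies the hypothesis of Lemma~\ref{lem:impl}. Then $1\le M\le T/N$ and
\[
T-T'\le C(NK\log T+T/N)\le C\sqrt{KT\log T}.
\]
Lemma~\ref{lem:impl} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:char}}\label{app:char}

For $x\in X(\mu)$, write $P(\mu,x)=(\mu,u(\mu,x),w(\mu,x))$.

\textbf{Step 1 (Ordering actions).} Consider a convex combination of finitely many points $P(\mu,x)$, $x\in X(\mu)$, and at most one point of $\mathcal O$ with belief $\mu$. If its rent coordinate is nonnegative, then it belongs to $\mathcal O$. To see this, use the actions in increasing order of rent, for durations equal to their weights, and then run the schedule, rescaled in time. The remaining rent starts nonnegative and rises while actions of negative rent are used. After that it is a sum of nonnegative terms. In particular,
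\begin{equation}\label{eq:vertex}
(e_k,U,W)\in\mathcal O\quad\text{whenever }(U,W)\in\mathcal K_k\text{ and }U\ge0 .
\end{equation}

\textbf{Step 2 ($W^F$ is stable).} Fix $\mu$. Let $\mathcal C$ be the convex hull of the points $P(\mu,x)$, $x\in X(\mu)$, and the points of $\mathcal O$ with belief in $\Delta_\mu$. Define
\[
\Psi(\nu,r)=\sup\{W:(\nu,U,W)\in\mathcal C,\ U\ge r\}.
\]
This function is concave and nonincreasing in $r$. It is finite on $\Delta_\mu\times(-\infty,u_0]$, because $x^+$ is always available.

A point of $\mathcal C$ with belief $\mu$ is a combination of the kind considered in Step 1. Indeed, $\mathcal O$ is convex, and all the points $P(\mu,x)$ have belief $\mu$. Hence $\Psi(\mu,0)=W^F(\mu)$. Since $(\mu,0)$ lies in the relative interior of the domain of $\Psi$, there is a supergradient at this point. It gives $v$ and $\lambda\ge0$ such that $v\cdot\mu=W^F(\mu)$ and
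\[
W+\lambda U\le v\cdot\nu\qquad\text{for all }(\nu,U,W)\in\mathcal C .
\]
Applying this inequality to $\mathcal O$, to the points $P(\mu,x)$, and to \eqref{eq:vertex} gives (a), (b) and (c), respectively.

\textbf{Step 3 (Two facts about a stable $V$).} Let $\mathcal C_V$ be the convex hull of the points $(\nu,0,W)$ with $W\le V(\nu)$ and the points in \eqref{eq:vertex}.
\begin{enumerate}[label=(F\arabic*)]
\item Suppose that $v\cdot\nu\ge V(\nu)$ on $\Delta_\mu$ and that $v_k\ge G_k^+(\lambda)$ on $\supp\mu$. Then every $(\mu,U,W)\in\mathcal C_V$ satisfies $W+\lambda U\le v\cdot\mu$.
\item If $x\in X(\mu)$ and $u(\mu,x)\ge0$, then $P(\mu,x)\in\mathcal C_V$.
\end{enumerate}
For (F1), each generating point that is used has its belief in $\Delta_\mu$ and satisfies the corresponding linear inequality. For (F2), write $\mu$ as a convex combination of vertices $\nu$ of the polytope $\{\nu\in\Delta_\mu:u(\nu,x)\ge0\}$. The map $\nu\mapsto P(\nu,x)$ is linear, so it suffices to treat a vertex. If $\nu=e_k$, then $P(\nu,x)$ is one of the points in \eqref{eq:vertex}. Otherwise $u(\nu,x)=0$, and condition (b) at $\nu$ gives $w(\nu,x)\le V(\nu)$.

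\textbf{Step 4 ($W^F\le V$).} Take an obedient schedule. For a node $n$ with remaining duration $L_n>0$, we show by backward induction that
\[
Q=(\mu_n,\ U_n/L_n,\ W_n/L_n)\in\mathcal C_V .
\]
Put $P=P(\mu_n,x_n)$. If $\ell_n=L_n$, then $Q=P$ and (F2) applies. Otherwise $Q$ lies on the segment from $P$ to the average $P'$ of the children's points. By induction $P'\in\mathcal C_V$, and $P'$ has belief $\mu_n$. If $P$ has nonnegative rent, (F2) and convexity give the claim.

Suppose that $P$ has negative rent. Since $Q$ has nonnegative rent, it lies between $P'$ and the point $P^0=(\mu_n,0,W^0)$ of the segment. Let $(v,\lambda)$ be a certificate at $\mu_n$. The inequality $W+\lambda U\le V(\mu_n)$ holds at $P$ by (b), and at $P'$ by (F1). So $W^0\le V(\mu_n)$. Thus $P^0\in\mathcal C_V$, and hence $Q\in\mathcal C_V$.

At the root, (F1) gives $W_{\rm root}\le W_{\rm root}+\lambda U_{\rm root}\le V(\mu)$, where $(v,\lambda)$ is a certificate at $\mu$.\qed

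\subsection{Proof of Theorem~\ref{thm:ode}}

Lagrangian duality on the compact convex set $\mathcal K_k$, which contains a point of positive rent, gives $G_k^+(\lambda)=\min_{\lambda'\ge\lambda}G_k(\lambda')$. For every $\lambda\ge0$,
\begin{equation}\label{eq:sandwich}
\sum_k\mu(k)m_k\le W^F(\mu)\le\sum_k\mu(k)G_k(\lambda).
\end{equation}
The left inequality follows from \eqref{eq:vertex} and concavity. The right one holds because an obedient schedule has $W_{\rm root}\le W_{\rm root}+\lambda U_{\rm root}$. This settles the case of a common minimizer.

In the other case, for $r\in[m_i,\bar r]$,
\begin{equation}\label{eq:Lambda}
G_i^+(\Lambda(r))=r,\qquad G_j^+(\Lambda(r))=m_j,\qquad G_i^+(\lambda)\le r\ \Longrightarrow\ \lambda\le\Lambda(r).
\end{equation}
We list the coordinates of a vector $v$ in the order $(v_i,v_j)$. The following steps also apply with $\epsilon=0$ when $D_x(r)$ is everywhere positive.

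\textbf{Step 1 ($V_\epsilon+\epsilon$ is stable).} At an interior $\mu$, let $r$ attain the minimum defining $V_\epsilon(\mu)$. Take $v=(r+\epsilon,\psi_\epsilon(r)+\epsilon)$ and $\lambda=\Lambda(r)$. Condition (a) is immediate, and (c) follows from \eqref{eq:Lambda} and $\psi_\epsilon\ge m_j$. Condition (b) follows from
\[
\mu(j)\big(A_x(r)-\psi_\epsilon(r)\big)\le\mu(i)\big(D_x(r)+\epsilon\big)\qquad\text{for all }x\in X.
\]
If $r<\bar r$, this inequality holds by \eqref{eq:ode} and the first-order condition $\mu(i)+\mu(j)\psi_\epsilon'(r)\ge0$. If $r=\bar r$, it holds because $A_x(\bar r)\le G_j(\bar\lambda)=m_j$. At $e_k$ we have $V_\epsilon(e_k)=m_k$, and any $\lambda\in\mathcal M_k$ works. Theorem~\ref{thm:char} now gives $W^F\le V_\epsilon+\epsilon$.

\textbf{Step 2 (A differential inequality).} For $z\ge0$, let $\mu^z$ be the belief with $\mu^z(i)/\mu^z(j)=z$. Put
\[
\Phi(z)=(1+z)W^F(\mu^z),\qquad \psi^*(r)=\sup_{z\ge0}\{\Phi(z)-zr\}.
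\]
The function $\Phi$ is concave. By \eqref{eq:sandwich},
\[
m_j+zm_i\le\Phi(z)\le\min\{G_j(\max\mathcal M_i)+zm_i,\ m_j+z\bar r\}.
\]
So $\Phi$ is continuous on $[0,\infty)$. Also $\psi^*$ is convex and continuous on $[m_i,\bar r]$, with $\psi^*\ge m_j=\psi^*(\bar r)$.

Let $r\in(m_i,\bar r)$ be a point at which $\psi^*$ is differentiable. The supremum is attained at $z=-(\psi^*)'(r)$, and $v=(r,\psi^*(r))$ satisfies $v\cdot\nu\ge W^F(\nu)$ for all $\nu$. Fix $z'>z$, write $\mu'=\mu^{z'}$, and let $(v',\lambda')$ be a certificate for $W^F$ at $\mu'$. The numbers $r$ and $v_i'$ are supergradients of $\Phi$ at $z$ and $z'$, respectively. So $v_i'\le r$, and (c) and \eqref{eq:Lambda} give $\lambda'\le\Lambda(r)$.

We claim that $w(\mu',x)+\Lambda(r)u(\mu',x)\le v\cdot\mu'$ for all $x\in X$. If $u(\mu',x)\le0$, this follows from (b) and $\lambda'\le\Lambda(r)$. Otherwise it follows from (F2) and (F1) in \S\ref{app:char}, applied to $V=W^F$ with the vector $v$ and the multiplier $\Lambda(r)$.

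The claim is equivalent to $A_x(r)-\psi^*(r)\le z'D_x(r)$. Letting $z'\downarrow z$, we obtain for almost every $r$
\[
-(\psi^*)'(r)\ge\max_{x\in X}\frac{[A_x(r)-\psi^*(r)]^+}{D_x(r)+\epsilon}.
\]

\textbf{Step 3 (Comparison).} Suppose that $\psi^*(r_0)<\psi_\epsilon(r_0)$, and let $r_1>r_0$ be the first point at which the two functions agree. On $(r_0,r_1)$ we have $-(\psi^*)'\ge-\psi_\epsilon'$ almost everywhere. Integrating gives $\psi^*(r_0)\ge\psi_\epsilon(r_0)$, a contradiction. So $\psi^*\ge\psi_\epsilon$.

Now let $v$ support $W^F$ at an interior $\mu$. Then $v_i\ge m_i$ and $v_j\ge m_j$, and $v_j\ge\psi^*(v_i)$ if $v_i\le\bar r$. Taking $r=\min\{v_i,\bar r\}$ gives $W^F(\mu)=v\cdot\mu\ge V_\epsilon(\mu)$. At $e_k$ both sides equal $m_k$.\qed

\subsection{Proof of Proposition~\ref{prop:gap}}

\textbf{Part (i).} Let $x(s)$ be the confounding action with price $s$ and $\alpha_L=1$. At price $p$, raising the common sale probability raises both surplus and rent, so the optimal action is $x(p)$. It has $\alpha_H<1$, because $\rho_0(p)>\rho_c(p)$.

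Suppose that $W^F(\mu)=W^C(\mu)$, and let $(v,\lambda)$ be a certificate at $\mu$. Put $\mathcal L(\nu,s)=w(\nu,x(s))+\lambda u(\nu,x(s))$. By (b),
\[
\mathcal L(\mu,s)\le w(\mu,x(p))\le\mathcal L(\mu,p)\qquad\text{for all $s$ near $p$.}
\]
Hence $\lambda u(\mu,x(p))=0$, $\mathcal L(\mu,p)=W^F(\mu)$, and $\partial_s\mathcal L(\mu,p)=0$.

For $\nu$ slightly below $\mu$, there is a price $p_\nu=p+O(\mu-\nu)$ with $u(\nu,x(p_\nu))\ge0$ and $\lambda u(\nu,x(p_\nu))=0$. If $u(\mu,x(p))>0$, then $\lambda=0$ and we take $p_\nu=p$. Otherwise, $s\mapsto u(\nu,x(s))$ is concave, is negative of order $\mu-\nu$ at $p$, and is at least $u_0$ at $p^*$. We then take its zero between $p$ and $p^*$. It follows that
\[
(1-\nu)v_L+\nu v_H\ge W^C(\nu)\ge\mathcal L(\nu,p_\nu)=\mathcal L(\nu,p)+o(\mu-\nu).
\]
The left side and $\mathcal L(\nu,p)$ are affine in $\nu$ and agree at $\mu$. Comparing their slopes gives $v_H\le\mathcal L(1,p)$.

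On the other hand, $u_H(x(p))\ge u(\mu,x(p))\ge0$. Raising $\alpha_H$ to $1$ increases both $w_H$ and $u_H$ strictly. So $G_H^+(\lambda)>\mathcal L(1,p)\ge v_H$, which contradicts (c).

\textbf{Part (ii).} A price $p\ge a-b$ has $\bar W_0(p)\le\Wout$ and gives strictly less surplus than $x^+$. So at every belief the optimal prices for $W^C$ lie in $(0,a-b)$, and part (i) applies at every interior belief.

Suppose that $W^F(\mu_0)=co(W^C)(\mu_0)$ for some interior $\mu_0$. The function $W^C$ is upper semicontinuous, so its concavification is attained by a split. Since $W^F$ is concave, $W^F=W^C$ at each posterior of that split. By part (i), these posteriors are $0$ and $1$. Hence $W^F$ is affine, and every interior certificate has $v=(W^C(0),W^C(1))$.

By (c), the multipliers of these certificates are bounded. Let $\lambda$ be a limit point of them as $\mu\to0$. Every pair $(p,\alpha_L)$ extends to a confounding action, so (b) and (c) give
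\begin{equation}\label{eq:two}
G_L(\lambda)\le W^C(0),\qquad G_H^+(\lambda)\le W^C(1).
\end{equation}

Under full promotion and for $p<a-b$, we have $q_k=a-p-(1-\phi_k)b^2/2$, $dw_k/dp=-q_k$ and $du_k/dp=q_k-p$. The value $W^C(e_k)$ is attained with full promotion at the smallest zero $p_k$ of $u_k$, where $du_k/dp>0$. Evaluate $q_k$ at $p_k$. Perturbing $p_L$ in both directions and $p_H$ upward, \eqref{eq:two} gives
\[
\lambda=\frac{1}{1-p_L/q_L},\qquad\lambda\le\frac{1}{1-p_H/q_H}.
\]
But $u_H>u_L$ at each such price, so $p_H<p_L$ and $q_H>q_L$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\eta=\frac1{10}\sqrt{\log T/T}$ and $\mu_1=1/2$. Call period $t$ \emph{active} if $1-\mu_s\ge50\eta$ for all $s\le t$. Put $f(p)=p(1-p)$. In both instances $\rho_0(p)=1-p$ is positive on $\mathcal P$, so they are regular. Adding one constant to the three surplus functions makes them positive and changes nothing else.

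\begin{lemma}\label{lem:active}
Suppose that in periods $1,\dots,n$, where $n\le T$, the seller observes only sales, $q_L\in[1/6,5/6]$, and $|q_H-q_L|\le\eta$. For large $T$, $\E[\mu_t\ind\{t\text{ active}\}]\ge0.3$ for all $t\le n$.
\end{lemma}

\begin{proof}
The process $-\log(1-\mu_t)$ is a nonnegative submartingale. Its expected increments are $\mathrm{kl}(q(\mu_t,x_t)\|q_L)\le7.2\eta^2$. By Doob's maximal inequality,
\[
\Prob(t\text{ not active})\le\frac{\log2+0.072\log T}{\log(1/(50\eta))}\longrightarrow0.144 .
\]
The claim follows because $\E\mu_t=1/2$.
\end{proof}

\subsubsection{A Myopic Seller}

Take $\mathcal P=[0,1/2]$, $\rho_c(p)=(1-p)/2$, $\phi_L=1/4$ and $\phi_H=1/2$. Then $p^*=1/2$ and $R=1/8$. With $J(p)=1/\max\{f(p),1/10\}$, let
\[
\Wout=0,\qquad\bar W_0(p)=-p,\qquad\bar W_c(p)=J(p)+\frac{(1/2-p)^2}{2(1-p)} .
\]
Assumption~\ref{ass} holds with strictly decreasing functions. Write $m=1/4+\mu/4$ for the expected fraction of impatient consumers. Direct substitution gives
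\begin{equation}\label{eq:w}
w(\mu,x)=(1-m)J(p)-\frac{u(\mu,x)}{1-p}.
\end{equation}

If $\mu<1$, a confounding action has sale probability at most $\frac58(1-p)$. A nonnegative rent then forces $f(p)\ge(1-m)/5$, so $w(\mu,x)\le5$. If $\mu=1$, then $w(\mu,x)\le5$ because $J\le10$. Thus $co(W^C)\le5$.

Send no signal. Let $\eta_t=\eta$ in active periods and $\eta_t=0$ otherwise. Promote only at the price $p$ that solves
\[
f(p)=\frac{1-m}{5+8\eta_t\mu_t},
\]
where $m$ is evaluated at $\mu_t$. At that price, choose $q_L=\frac58(1-p)$ and $q_H=(\frac58+\eta_t)(1-p)$. This is feasible for $\eta\le1/8$, and the rent is zero. Moreover $f(p)\ge1/10$, because
\[
10(1-m)=5+\tfrac52(1-\mu_t)\ge5+8\eta_t\mu_t .
\]
By \eqref{eq:w}, the surplus is $5+8\eta_t\mu_t$. The only other myopic price is $p^*$, which gives surplus $4(1-m)<5$, so the seller posts $p$. By Lemma~\ref{lem:active},
\[
M_T\ge5T+2.4\,\eta T=5T+0.24\sqrt{T\log T}.
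\]

\subsubsection{A Forward-Looking Seller}

Take $\mathcal P=[0,2/5]$, $\rho_c(p)=1-p-\frac12[1/5-p]^+$, $\phi_L=1/4$ and $\phi_H=1/3$. The function $p\rho_c(p)$ is strictly concave with slope at least $1/5$. So $p^*=2/5$ and $R=6/25$. With $h(p)=16/5-p$, let
\[
\Wout=0,\qquad\bar W_0(p)=9h(p)-20f(p),\qquad\bar W_c(p)=-3h(p)+20\big(R-p\rho_c(p)\big).
\]
Again Assumption~\ref{ass} holds with strictly decreasing functions. For $\mathcal L_k=w_k+20u_k$, substitution gives
\[
\mathcal L_L=\tfrac94h(p)(\alpha_L-1)\le0,\qquad\mathcal L_H=h(p)(3\alpha_H-2).
\]

\textbf{Step 1 ($W^F(\mu)\le3\mu$).} Put $d=[1/5-p]^+$. A confounding action has $\alpha_H\le\frac34+\frac14\rho_c(p)/\rho_0(p)\le1-d/8$. Hence
\[
\mathcal L_H\le(3+d)(1-3d/8)\le3 .
\]
Every action has $\mathcal L_H\le3-(p-1/5)$ and $u_H\le f(p)-4/25\le\frac35(p-1/5)$. So $\mathcal L_H+\frac53u_H\le3$ for every action, and therefore $G_H^+(20)\le3$. It follows that $V(\mu)=3\mu$ is stable, with $(v_L,v_H)=(0,3)$. The multiplier is $20$ for $\mu<1$ and $20+5/3$ for $\mu=1$. Theorem~\ref{thm:char} gives $W^F(1/2)\le3/2$.

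\textbf{Step 2 (A message plan).} Let $T'=2n$, and always promote with probability one. In periods $t\le n$, use the price $1/5-\eta$ if $t$ is active and $1/5$ otherwise. For large $T$ the hypotheses of Lemma~\ref{lem:active} hold. In an active period, revenue lies in $[4/25-2\eta,\,4/25]$ in both states. In an inactive period it equals $4/25$. Therefore
\[
a_t:=\frac{-u(\mu_t,x_t)}{1-\mu_t}\in\Big[0,\ \frac1{50}+\frac{2\eta}{50\eta}\Big]=\Big[0,\frac3{50}\Big].
\]

After period $n$, announce the state. In state $H$, use the price $1/5$, which gives zero rent. In state $L$, the rent ranges over $[-1/50,3/50]$ as the price ranges over $[1/5,2/5]$. Use the price whose rent is $\frac1n\sum_{t\le n}a_t$.

At the start of a period $t\le n$, the expected remaining rent is
\[
\E_t\Big[\sum_{s=t}^nu(\mu_s,x_s)+\ind\{\theta=L\}\sum_{s=1}^na_s\Big]=(1-\mu_t)\sum_{s<t}a_s\ge0 ,
\]
where $\E_t$ conditions on the sales before period $t$. The remaining rent is also nonnegative after period $n$, and it is zero at $t=1$. The expected surplus therefore equals the expected sum of the $\mathcal L_\theta$. Along the plan $\mathcal L_L=0$, while $\mathcal L_H=3+\eta$ in active periods $t\le n$ and $\mathcal L_H=3$ in all other periods. By Lemma~\ref{lem:active}, the expected surplus is at least $\frac32T'+0.3\,\eta n$.

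\textbf{Step 3 (Implementation).} Apply Lemma~\ref{lem:impl} with $N=1$, $D=0$ and $T-T'=O(\log T)$. This gives
\[
F_T(1/2)\ge\tfrac32T+(0.015-o(1))\sqrt{T\log T},
\]
and Step 1 completes the proof.\qed

\end{document}
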